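# A short proof that species trees are recoverable under a constant rate of horizontal gene transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis and Roch proved that a species tree on $n$ leaves can be recovered in polynomial time from $O(\log n)$ unrooted gene tree topologies, even when transfers occur at a constant rate and short gene tree edges are contracted. We give a short, elementary proof with explicit constants. Each reconstructed subtree is represented by a path in each gene tree. When two subtrees are joined, their paths are replaced by the shortest path between them. This rule corrects its own errors, and its analysis comes down to the inequality $p+(6p)^2\le 2p$. The only outside result used is Hoeffding's inequality.

## 1. Previous results and what is new

Roch and Snir [RS] showed that $O(\log n)$ gene trees determine the species tree when the transfer rate is $O(1/\log n)$. Daskalakis and Roch [DR, Theorem 1] raised the rate to a sufficiently small constant. They also showed that at a sufficiently large constant rate, polynomially many genes can be necessary. Related work treats statistical consistency [SLHS], identifiability for two and three species [KLW], and identifiability from site patterns [OS]. I know of no proof of the constant-rate theorem other than the one in [DR].

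The difficulty is that a path from a deep vertex to a leaf will probably be hit by a transfer, so no fixed leaf can represent that vertex. The proof in [DR] overcomes this in four steps.

1. A percolation argument, adapted from Mossel [M1], shows that a dense "diluted subtree" below the vertex survives.
2. An intersection argument shows that all copies of diluted subtrees in a gene tree have the same root.
3. A dynamic program, with its own correctness proof, finds these copies.
4. Graph distances between the roots are estimated. This needs a second percolation argument and separate cases for near and far pairs.

**What is new** is an algorithm and a proof that use no diluted subtrees, no subtree matching and no distance estimates. A one-line rule replaces the dynamic program, and one short induction shows that its errors do not accumulate. Inspecting five edges then shows that each subtree usually finds the exact vertex to which it is attached. Two subtrees are siblings when they find the same vertex in most genes.

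As in [DR] and [M2], the tree is built from the leaves by joining siblings. The path rule is a variant of Farris's interval rule for parsimony [F], here with the gene tree as the space of states. The error bound is an AND/OR amplification of the kind used by Moore and Shannon [MS].

## 2. The model and the theorem

We use the model of [DR] and regard edges as line segments.

**Species.** A species phylogeny $S$ is a rooted binary tree with leaves labelled $1,\dots,n$, where $n\ge3$. Each edge $e$ has a duration $\tau(e)$, and all leaves are at the same time from the root. The edge also has a transfer rate $\lambda(e)$ and, for each gene $g$, a substitution rate $\mu_g(e)$. We assume
$$0<\tau_{\min}\le\tau(e)\le\tau_{\max},\qquad \lambda(e)\le\lambda_{\max},\qquad \mu_g(e)\ge\mu_{\min}>0 .$$
The bounded-rates model of [DR] also bounds $\lambda$ below and $\mu_g$ above. We do not need those bounds.

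Let $T$ be the unrooted tree obtained from $S$ by merging the two edges at the root into one.

**Genes.** Each gene has an independent history, generated as follows.

- *Recipient* points fall on $S$ as a Poisson process with rate $\lambda(e)$ on edge $e$.
- Each recipient independently chooses a *donor*, uniformly among the points of $S$ at the same time. The proof works whether or not a recipient may choose itself.
- In chronological order, the tree is cut at each recipient, and the younger side of the cut is attached to the donor.

The result is a tree $\Gamma$ with the $n$ labelled leaves and some unlabelled dead ends. A piece of $e$ of duration $t$ has *length* $t\mu_g(e)$ in $\Gamma$. Almost surely, no recipient or donor is a vertex of $S$.

**Data.** The *reduced gene tree* is obtained from $\Gamma$ by forgetting the root, deleting everything not on a path between labelled leaves, and suppressing vertices of degree two, adding lengths. An *$\epsilon$-contraction* $G$ is obtained from it by contracting any set of edges of length at most $\epsilon$ and then forgetting all lengths. The choice of edges may be adversarial and may depend on all the genes. If a pendant edge is contracted, its label passes to the merged vertex.

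> **Theorem.** Suppose that $0\le\epsilon<\tau_{\min}\mu_{\min}$ and $\lambda_{\max}\tau_{\max}\le 1/1000$. Given $\epsilon$-contractions of $N$ independent gene trees, the algorithm of Section 3 runs in time $O(n^2N)$ and returns $T$ with probability at least $1-4n\,e^{-N/32}$.

Thus $N\ge32(c+1)\ln n$ genes give failure probability at most $4n^{-c}$. This is Theorem 1 of [DR], with explicit constants.

The problem statement in [DR] speaks of the rooted tree, but the algorithm for their Theorem 1 returns the unrooted tree, as ours does. Section 5 shows that this is unavoidable, and that the root can be recovered when the input is rooted as in their Theorem 2.

## 3. The algorithm

The *bridge* between two paths in a tree is a shortest path from one to the other. If the paths intersect, the bridge is a single common vertex, chosen by any fixed rule.

Let $G$ be an input tree, and let $A$ be a rooted binary tree on some of the labels. Define a path $P(A)$ in $G$ recursively:

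- If $A$ is a single leaf $i$, then $P(A)$ is the vertex of $G$ labelled $i$.
- If $A$ has child subtrees $A_1,A_2$, then $P(A)$ is the bridge between $P(A_1)$ and $P(A_2)$.

If $P(A)$ has a middle vertex, and that vertex has exactly one neighbour outside $P(A)$, call this neighbour the *guess* of $A$ in $G$. Otherwise $A$ makes no guess in $G$. Two trees *agree* if they make the same guess in more than half of the input trees.

> **Algorithm.** Start with the $n$ one-leaf trees. While more than three trees remain, choose two that agree and join them under a new root. Fail if no two agree. Finally, join the three remaining roots to a new vertex.

For intuition, suppose $G=T$ and $A$ is a subtree hanging from an edge of $T$, with at least two leaves. Then $P(A)$ consists of the root of $A$ and its two children. The guess is the third neighbour of the root, which is the vertex from which $A$ hangs.

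Fewer than $2n$ trees are formed. Each needs one linear-time search per input tree, and a comparison of its $N$ guesses with those of at most $n$ other trees. The total time is $O(n^2N)$.

## 4. Proof of the theorem

Put $p=1/500$. Until Section 4.4 we consider a single gene.

### 4.1 Three observations

Call an edge of $T$ *cut* if it contains a recipient.

**(1)** *Edges of $T$ are cut independently, each with probability at most $p$. Each edge contains a donor with probability at most $p$.*

Recipients arrive on a lineage at rate at most $\lambda_{\max}$. So do donors. Indeed, when there are $k$ lineages, each of them produces recipients at rate at most $\lambda_{\max}$, and each recipient chooses the given lineage with probability $1/k$. (If a recipient cannot choose itself, $k-1$ lineages contribute, with probability $1/(k-1)$.) An edge of $T$ consists of at most two edges of $S$. So the expected numbers of recipients and of donors on it are each at most $2\lambda_{\max}\tau_{\max}\le p$. The cuts are independent because the recipients form a Poisson process.

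**(2)** *Every subtree of $T$ made of uncut edges is also a subtree of $\Gamma$, possibly subdivided by donors. There is a continuous, label-preserving map $\pi:\Gamma\to G$ that sends the path between any two points onto the path between their images.*

The first statement holds by construction. For the second, let $\pi$ collapse each deleted part of $\Gamma$ to its point of attachment, and each contracted edge to a point. A path meets each collapsed subtree in an interval, so its image is again a path.

**(3)** *Let a connected subset $K$ of a tree contain one of two paths. Then their bridge meets $K$. If $K$ also meets the other path, the bridge lies in $K$.*

The bridge has an endpoint on each path, which gives the first statement. If the paths intersect, the bridge is a vertex of both, so it lies in $K$. If they are disjoint, every connected set that meets both contains the bridge.

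### 4.2 Errors do not accumulate

Deleting an edge $vw$ of $T$ leaves two components. The component containing $v$, rooted at $v$, is called a *branch*, with *stem* $vw$ and *anchor* $w$. There are $2(2n-3)<4n$ branches. A branch either is a single leaf or has two child branches.

For a branch $A$, let $K(A)$ be the part of $A$ that can be reached from its root along uncut edges. By (2), its image $\pi K(A)$ is a connected subset of $G$.

Define two properties of branches, by induction on size:

- $A$ is **lost** if its stem is cut, or if it has two children and neither is safe.
- $A$ is **safe** if neither $A$ nor any child of $A$ is lost.

Both properties depend only on which edges are cut, among the edges of $A$ and its stem.

**Lemma 1.** *For every branch $A$:*

*(a) $A$ is lost with probability at most $2p$, and unsafe with probability at most $6p$.*

*(b) If $A$ is not lost, then $P(A)$ meets $\pi K(A)$. If $A$ is safe, then $P(A)\subseteq\pi K(A)$.*

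*Proof.* Both parts are immediate for a leaf. Let $A$ have children $A_1,A_2$, and use induction.

(a) Whether $A_1$ is safe and whether $A_2$ is safe depend on disjoint sets of edges. By (1),
$$\Pr[A\text{ is lost}]\le p+(6p)^2\le2p .$$
If $A$ is unsafe, then one of $A,A_1,A_2$ is lost. This has probability at most $6p$.

(b) Suppose $A$ is not lost. Then one child, say $A_1$, is safe. Its stem is uncut, so $P(A_1)\subseteq\pi K(A_1)\subseteq\pi K(A)$. By (3), $P(A)$ meets $\pi K(A)$.

If $A$ is safe, then in addition $A_2$ is not lost. So $P(A_2)$ meets $\pi K(A_2)\subseteq\pi K(A)$. By (3), $P(A)\subseteq\pi K(A)$. ∎

### 4.3 The guess is usually the anchor

Let $A$ be a branch with root $v$ and anchor $w$. Let $H$ be the subtree of $T$ formed by the edges at $v$ or $w$. It has at most five edges. Deleting the vertices of $H$ from $T$ leaves at most eight branches, which we call the *fringe*.

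Say that the gene is **good for $A$** if $H$ contains no recipient or donor and every fringe branch is safe. This event depends only on the transfers of this gene, and not on the choice of contraction. By (1) and Lemma 1(a),
$$\Pr[\text{the gene is not good for }A]\le 5\cdot2p+8\cdot6p=58p<\tfrac18 .\tag{4}$$

**Lemma 2.** *If the gene is good for $A$, then the guess of $A$ is $\pi(w)$, and $w$ is the only point of $\Gamma$ with this image.*

*Proof.* We first show that $H$ appears unchanged in $G$. From each fringe branch, follow safe children down to a leaf. This gives an uncut path from $H$ to a labelled leaf through each fringe branch. By (2), these paths and $H$ form a subtree of $\Gamma$. All ends of this subtree are labelled leaves, so none of it is deleted. Every vertex of $H$ is a labelled leaf or has degree three in this subtree, so none is suppressed.

Since $H$ contains no donor, each edge of $H$ is therefore an edge of the reduced gene tree. Its length is at least $\tau_{\min}\mu_{\min}>\epsilon$, so it is not contracted. We identify $H$ with its image in $G$. All edges of $\Gamma$ at $v$ or $w$ lie in $H$. Hence $v$ and $w$ have the same neighbours in $G$ as in $T$, and $\pi$ maps no other point to either of them.

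If $A$ is a leaf, then $P(A)=\{v\}$ and the guess is $w$. Otherwise, let $A_1,A_2$ be its children, with roots $v_1,v_2$. We claim that $P(A_i)$ contains $v_i$ and avoids $v$.

This is clear if $A_i$ is a leaf. If not, its children $B,C$ are fringe branches, so they are safe. By Lemma 1(b), the endpoints of $P(A_i)$ are $\pi(x)$ and $\pi(y)$ for some $x\in K(B)$ and $y\in K(C)$. The path from $x$ to $y$ in $T$ is uncut, contains $v_i$ and avoids $v$. By (2), its image is $P(A_i)$, which proves the claim.

Thus $P(A_1)$ and $P(A_2)$ lie in different components of $G-v$, and they contain $v_1$ and $v_2$ respectively. Their bridge is $v_1vv_2$. The guess is the third neighbour of $v$, which is $w$. ∎

### 4.4 Majority vote

Hoeffding's inequality [H] states that if $N$ independent events each have probability at most $q$, then the probability that at least $(q+t)N$ of them occur is at most $e^{-2t^2N}$, for $t>0$. Apply it to (4) with $q=t=1/8$, and take a union bound over the branches of $T$. With probability at least $1-4ne^{-N/32}$,
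$$\text{every branch has more than }3N/4\text{ good genes.}\tag{5}$$

Assume (5). For any two branches, more than half of the genes are good for both. In each such gene, by Lemma 2, the two guesses coincide if and only if the two anchors coincide. So **two branches agree if and only if they have the same anchor.**

The algorithm therefore maintains the following invariant. The current trees are disjoint branches of $T$, and shrinking each to its root turns $T$ into an unrooted binary tree $T^*$ whose leaves are exactly these roots.

Initially $T^*=T$. While $T^*$ has more than three leaves, some two of them share a neighbour, as one sees at the end of a longest path. Such pairs are exactly the pairs that agree. Joining one of them produces the branch rooted at the shared neighbour, and so preserves the invariant. When three trees remain, $T^*$ is a star, and the last step returns $T$. This proves the theorem. ∎

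## 5. Two remarks on the root

These remarks are not used in the proof above.

**Unrooted data do not in general determine the root.** Let $X,Y,Z$ be complete binary trees of equal depth on disjoint label sets, with all durations equal to $t$. Consider the phylogenies $((X,Y),Z)$ and $(X,(Y,Z))$. Give each new edge duration $t$, except that the edge from the root to the outgroup has duration $2t$. Use the same transfer rate and the same substitution rate on all edges.

Below the second-oldest speciation, the two phylogenies are the same forest, so we may use the same transfers there. At most three gene lineages ancestral to labelled leaves reach the top of this forest. The unrooted gene tree topology does not depend on the order in which these lineages merge. So the uncontracted data have the same distribution under both phylogenies, for every transfer rate and any number of genes.

**Rooted data do determine it.** Theorem 2 of [DR] recovers the rooted topology from rooted, uncontracted gene trees with approximate lengths, assuming a constant substitution rate. This follows from our proof, without the lengths or that assumption.

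Run the algorithm on the unrooted topologies, and assume (5). Every edge $e$ of $T$ is the stem of a branch $A$ built by the algorithm. In a gene that is good for $A$, the proof of Lemma 2 shows that $e$ appears in $G$ as the edge from the middle of $P(A)$ to the guess.

The root of the gene tree is the most recent common ancestor of its labelled leaves. If $e$ contains the root of $S$, then both sides of that point lead down to labelled leaves, so it is also the gene root. Otherwise every interior point of $e$ has only one downward direction, so none of them is the gene root. A majority vote over the genes therefore identifies the edge of $T$ that contains the root.

## References

[DR] C. Daskalakis and S. Roch, *Species trees are recoverable from unrooted gene tree topologies under a constant rate of horizontal gene transfer*, arXiv:1508.01962.

[F] J. S. Farris, *Methods for computing Wagner trees*, Systematic Zoology 19 (1970), 83–92.

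[H] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.

[KLW] L. Kubatko, S. Linz and K. Wicke, *Revisiting a random model of lateral gene transfer in phylogenetics*, arXiv:2607.14653.

[M1] E. Mossel, *Reconstruction on trees: beating the second eigenvalue*, Ann. Appl. Probab. 11 (2001), 285–300.

[M2] E. Mossel, *Phase transitions in phylogeny*, Trans. Amer. Math. Soc. 356 (2004), 2379–2404.

[MS] E. F. Moore and C. E. Shannon, *Reliable circuits using less reliable relays*, J. Franklin Inst. 262 (1956), 191–208 and 281–297.

[OS] D. Olds and S. Sullivant, *Identifiability of a simple model of lateral gene transfer*, arXiv:2609.12312.

[RS] S. Roch and S. Snir, *Recovering the tree-like trend of evolution despite extensive lateral genetic transfer: a probabilistic analysis*, arXiv:1206.3520.

[SLHS] M. Steel, S. Linz, D. H. Huson and M. J. Sanderson, *Identifying a species tree subject to random lateral gene transfer*, arXiv:1211.7307.
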